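\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Global vectorial minimizers with linear blow-down]{Global minimizers of the vectorial Bernoulli problem with linear blow-down: rigidity, and its failure in dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

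\begin{abstract}
Siclari and Velichkov determined the largest parameter $\Lambda^*(A)$ for which a linear map $Ax$ minimizes the vectorial Bernoulli functional $J_\Lambda$. We study all the global minimizers having $Ax$ as a blow-down. They are affine if $\Lambda<\Lambda^*(A)$. If $\Lambda=\Lambda^*(A)$ and $A$ is injective, they are affine or gradients of solutions of the obstacle problem. This description fails in every dimension $d\ge7$: for each $k\times d$ matrix with $6\le \rk A<\min\{k,d\}$ and $\Lambda=\Lambda^*(A)$ we construct a global minimizer whose zero set is asymptotic to two opposite paraboloids.
\end{abstract}
\maketitle

\section{Introduction}

Given $\Lambda>0$, an open set $D\subset\R^d$, $d\ge2$, and $U\in H^1(D,\R^k)$, put
\[
J_\Lambda(U,D):=\int_D|\nabla U|^2\,dx+\Lambda|\Omega_U\cap D|,\qquad \Omega_U:=\{U\ne0\}.
\]

\begin{definition}[Global minimizers and blow-downs]
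A map $U\in H^1_{loc}(\R^d,\R^k)$ is a \emph{global minimizer} if it minimizes $J_\Lambda$ in each ball among the maps with the same trace. A \emph{blow-down} of $U$ is a locally uniform limit of $U(R_jx)/R_j$ with $R_j\to\infty$.
\end{definition}

Global minimizers are the limits of rescalings with moving centres, so they describe a free boundary at the intermediate scales near a singularity. We refer to \cite{TV} for a survey of the regularity theory.\medskip

\noindent{\it Linear minimizers.} Mazzoleni, Terracini and Velichkov \cite{MTV2} showed that the blow-ups at two-phase singular points are linear. Let $\Lambda^*(A)$ be the largest $\Lambda$ for which $Ax$ is a global minimizer. The main theorem of Siclari and Velichkov \cite{SV1} expresses $\Lambda^*(A)$ through a capacitary problem. They solved that problem in \cite{SV2}, where they proved that
\[
\Lambda^*(A)=\|A\|_*^2,\qquad \|A\|_*:=\Tr\sqrt{A^TA},
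\]
and that the optimal contact set is an ellipsoid. The homogeneous two-phase minimizers are therefore known. Here we drop the homogeneity.\medskip

\noindent{\it Minimizers coming from the obstacle problem.} Let $u\ge0$ solve $\Delta u=\chi_{\{u>0\}}$ in $\R^d$. If $U-\nabla u\in H^1_0(B_R,\R^d)$, an integration by parts gives
\[
J_1(U,B_R)-J_1(\nabla u,B_R)=\int_{B_R}|\curl U|^2+(\dive U-\chi_{\Omega_U})^2,
\]
where $\curl U=(\partial_iU_j-\partial_jU_i)_{i<j}$. Hence $\sqrt\Lambda\,O\nabla u$ is a global minimizer of $J_\Lambda$ whenever the linear map $O$ is isometric on the span of the values of $\nabla u$. We call these minimizers \emph{of obstacle type}. For ellipsoids, the link between the two problems was pointed out in \cite{SV2}. Minimizers of obstacle type have convex zero sets \cite{C}, and they are classified by the theorem of Eberle, Figalli and Weiss \cite{EFW}. This leads to a question of Bernstein type:
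\begin{equation}\label{Q}
\text{\it is every global minimizer with a linear blow-down affine or of obstacle type?}
\end{equation}

Our first result gives a positive answer in two cases, in every dimension.

\begin{theorem}\label{t:rigid}
Let $U$ be a global minimizer of $J_\Lambda$ and let $Ax$ be one of its blow-downs, so that $\Lambda\le\Lambda^*(A)$.
\begin{enumerate}[\rm(i)]
\item If $\Lambda<\Lambda^*(A)$, then $U$ is affine.
\item If $\Lambda=\Lambda^*(A)$ and $\rk A=d$, then either $U$ is affine, or $U$ is of obstacle type and $\{U=0\}$ is an ellipsoid.
\end{enumerate}
\end{theorem}

Our main result is that the answer to \eqref{Q} is negative in every dimension $d\ge7$.

\begin{theorem}\label{t:main}
Let $A$ be a $k\times d$ matrix of rank $n$, with $6\le n<\min\{k,d\}$, and let $\Lambda=\Lambda^*(A)$. There are orthonormal coordinates $x=(y,z,x'')\in\R^n\times\R\times\R^{d-n-1}$, a centred ellipsoid $E\subset\R^n$ and a Lipschitz global minimizer $U=U(y,z)$ of $J_\Lambda$, even in $z$, such that
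\[
|U(x)-Ax|\le C(1+|x|)^{1/2}
\]
and, for every $\e\in(0,1)$ and all sufficiently large $|z|$,
\begin{equation}\label{e:double}
\sqrt{(1-\e)|z|}\,E\subset\{y:U(y,z)=0\}\subset\sqrt{(1+\e)|z|}\,E .
\end{equation}
In particular $\{U=0\}$ is not convex, and $U$ is neither affine nor of obstacle type.
\end{theorem}

Together, the two theorems give a characterization.

\begin{corollary}
Let $k\ge d$, $\rk A\ge6$ and $\Lambda\le\Lambda^*(A)$. All the global minimizers with blow-down $Ax$ are affine or of obstacle type if and only if $\Lambda<\Lambda^*(A)$ or $\rk A=d$.
\end{corollary}

These examples are unrelated to the one-phase cone of De Silva and Jerison \cite{DJ} in $\R^7$ and to the minimizers asymptotic to it \cite{DJS}. Here the blow-down is linear and the zero set has density zero at infinity.

\begin{remark}
We do not decide \eqref{Q} when $\Lambda=\Lambda^*(A)$, $\rk A<d$, and either $\rk A\le5$ or $\rk A=k$. In particular, we do not prove that $7$ is the first dimension in which \eqref{Q} fails, although the reduced problem below suggests it.
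\end{remark}

\subsection{Strategy of the proof and plan of the paper}
Take $d=k=n+1$, and suppose that the slices of the zero set are slowly varying ellipsoids $\sqrt{w(z)}\,E$. Since $\Lambda=\Lambda^*(A)$, the first $n$ components pay only for the variation of $w$. The last component tends to a nonzero constant away from the axis, and pays for the capacity of the slices. Formally, the energy becomes a multiple of
\begin{equation}\label{e:reduced}
\int w^{\sigma}(w'^2+1)\,dz,\qquad \sigma:=\frac n2-1 .
\end{equation}
A paraboloid solution of the obstacle problem corresponds to $w=z_+$. In the variable $w^{(n+2)/4}$, \eqref{e:reduced} is the Alt--Phillips functional \cite{AP} with exponent $2(n-2)/(n+2)$. It is convex when $n\ge6$, and then $(|z|-s)_+$ is a minimizer too, for every $s\ge0$.

We therefore minimize $J_\Lambda$ in $B_R$, with a datum made of two opposite paraboloids at distance $2s$. No comparison principle is available, and we must exclude that the two ends merge through a neck whose squared radius $T$ diverges with $R$. We show that such a neck costs at least $csT^\sigma$, while the total error in \eqref{e:reduced} is at most $CT^\sigma$, with $c$ and $C$ independent of $s$ and $R$.

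In Section \ref{s:rigid} we prove Theorem \ref{t:rigid} and an auxiliary stability lemma. Section \ref{s:approx} introduces the problem in $B_R$. In Section \ref{s:axis} we define $w$ and prove a Hardy-type estimate. In Section \ref{s:cal} we exclude large necks and prove Theorem \ref{t:main}.

\section{Rigidity and ellipsoidal profiles}\label{s:rigid}

From now on $\Lambda=1$, which is not restrictive, and $K$ denotes the zero set of the minimizer under consideration.

\subsection{Preliminaries}
We use the following facts from \cite[Section 2]{MTV2}. Minimizers are harmonic where they do not vanish. They satisfy scale invariant interior Lipschitz estimates and the Weiss monotonicity formula. Locally bounded sequences of minimizers subconverge to minimizers, locally uniformly and in energy. Finally, for some $c_0>0$,
\begin{equation}\label{e:nd}
|U|\le c_0\rho\ \text{ in }B_\rho(x)\quad\Longrightarrow\quad U=0\ \text{ in }B_{\rho/2}(x).
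\end{equation}
The proof of \eqref{e:nd} (see \cite[Lemma 2.6]{MTV1}) uses only competitors that vanish wherever $U$ does. It therefore applies also when $U\in H^1_{loc}(\R^d)$ minimizes only in a ball $B_R$, provided that $U=0$ in $B_\rho(x)\setminus B_R$.

Let $N[\nu]$ be the Newtonian potential of $\nu$, with $-\Delta N[\nu]=\nu$. As in \cite{SV2}, $D^{1,2}(\R^n)$ consists of the maps with gradient in $L^2$ that belong to $L^{2^*}$ if $n\ge3$, and to $L^{2,\infty}$ if $n=2$. After scaling, \cite[Theorems 1.1 and 1.2]{SV2} read as follows.

\begin{theorem}[\cite{SV2}]\label{t:SV}
Let $A$ be a $k\times n$ matrix of rank $n\ge2$ with $\|A\|_*=1$. There is a centred ellipsoid $E$ of volume one with $\nabla N[\chi_E]=-\sqrt{A^TA}\,y$ in $E$. Every $V\in D^{1,2}(\R^n,\R^k)$ satisfies $\int|\nabla V|^2\ge|\{V=Ay\}|$. If equality holds and $V\ne0$, then $\{V=Ay\}$ is a closed dilate $E'$ of $E$ and $V=-A(A^TA)^{-1/2}\nabla N[\chi_{E'}]$.
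\end{theorem}

In the last case $Ay-V$ is of obstacle type. We also use two classical identities for vector fields $Y,\Xi$ with enough decay:
\begin{gather}
\int|\nabla Y|^2=\int(\dive Y)^2+|\curl Y|^2,\label{e:divcurl}\\
\int\tfrac12|Y|^2\dive\Xi-Y\cdot (D\Xi)Y=\int(\Xi\cdot Y)\dive Y+\sum_{i,j}\Xi_iY_j(\partial_jY_i-\partial_iY_j).\label{e:rellich}
\end{gather}
The first underlies the Hashin--Shtrikman bounds, whose equality cases were studied in \cite{KM,L}. The second is the Rellich identity.

\begin{proof}[\textbf{Proof of Theorem \ref{t:rigid}}]
The interior estimate shows that $U$ is globally Lipschitz. If $K=\emptyset$, then $U$ is harmonic, hence affine. So we may assume $U(0)=0$.

By the Weiss formula, every blow-down is one-homogeneous and has the same Weiss energy as $Ax$. Its zero set is therefore negligible, so it is harmonic and linear. As in \cite{DESV,SV1}, the monotonicity formula of \cite{ACF} for $(\xi\cdot U)_\pm$, $\xi\in\R^k$, shows that $|A'^T\xi|=|A^T\xi|$ for every blow-down $A'$. Thus $A'$ and $A$ have the same singular values. Let $h_r$ be the harmonic replacement of $U$ in $B_r$. By minimality,
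\begin{equation}\label{e:repl}
\int_{B_r}|\nabla(U-h_r)|^2\le|K\cap B_r| .
\end{equation}

(i) Choose $\e>0$ small, with $(\|A\|_*-d\e)^2(1-\e)^d>1$. For every large $r$ there is a blow-down $A_r$ with $|\nabla h_r-A_r|\le\e$ in $B_{(1-\e)r}$. Let $O$ be a $d\times k$ matrix of operator norm one with $\Tr(OA_r)=\|A\|_*$. Since $\nabla U=0$ a.e.\ in $K$, \eqref{e:repl} and \eqref{e:divcurl} give
\[
|K\cap B_r|\ge\int_{B_r}\big(\dive O(h_r-U)\big)^2\ge(\|A\|_*-d\e)^2|K\cap B_{(1-\e)r}| .
\]
If $|K|>0$, iteration makes $|K\cap B_r|/|B_r|$ unbounded. Hence $|K|=0$, and $U$ is harmonic by \eqref{e:repl}. So $U$ is affine.

(ii) All the blow-downs are injective, so $K$ is bounded. Along the sequence defining $A$ we have $\nabla h_r\to A$ locally uniformly. By \eqref{e:repl}, the map $V:=Ax-U$ satisfies $\int|\nabla V|^2\le|K|$. If $|K|=0$ we are done.

Otherwise, since $V$ is harmonic near infinity and has finite energy, it differs from an element of $D^{1,2}$ by a constant. Let $\Pi$ be the orthogonal projection onto the range of $A$. After a translation, $\Pi V\in D^{1,2}$, and Theorem \ref{t:SV} gives $\int|\nabla\Pi V|^2\ge|\{\Pi V=Ax\}|\ge|K|$. Therefore $V-\Pi V$ is constant. It vanishes on $K$, so $V=\Pi V$ is an equality case of Theorem \ref{t:SV}.
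\end{proof}

\subsection{The profiles and their stability}
In the rest of the paper $n\ge6$, $\sigma=n/2-1$, and $A$ is a positive diagonal $n\times n$ matrix with trace one. The ellipsoid of Theorem \ref{t:SV} has its axes along the coordinate directions. Let $a_i$ be its semi-axes and set
\[
Q_\la(y):=\sum_i\frac{y_i^2}{a_i^2+\la},\quad Q:=Q_0,\quad E_t:=\{Q\le t\},\quad m(\la):=\prod_i\Big(1+\frac\la{a_i^2}\Big)^{-1/2},\quad b:=\frac14\int_0^\infty m .
\]
Then $|E_t|=t^{\sigma+1}$, and Dirichlet's formula for the potential of an ellipsoid reads
\begin{equation}\label{e:Nt}
N_t:=N[\chi_{E_t}]=\frac14\int_0^\infty m(\la)\,(t-Q_\la)_+\,d\la,\qquad N_t=bt-\tfrac12Ay\cdot y\ \text{ in }E_t .
\end{equation}
We put $W_t:=-\nabla N_t$. If $V\in D^{1,2}(\R^n,\R^n)$ and $V=Ay$ on a set $S$, then $\dive V=1$ a.e.\ in $S$. By \eqref{e:divcurl},
\begin{equation}\label{e:deficit}
\mc V(V,S):=\int|\nabla V|^2-|S|=\int|\curl V|^2+(\dive V-\chi_S)^2 .
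\end{equation}

\begin{lemma}\label{l:stab}
There are $\e_1,C>0$ with the following property. If $V\in D^{1,2}(\R^n,\R^n)$, $V=Ay$ on $S$, $|S|=|E_t|$ and $E_{(1-\e_1)t}\subset S\subset E_{(1+\e_1)t}$, then $|S\triangle E_t|^2\le C|S|\,\mc V(V,S)$.
\end{lemma}

\begin{proof}
By scaling we take $t=1$. Let $\e_1\le1/2$, let $B\supset E_4$ be a ball, and put $\mc A:=\int_{S\triangle E}|Q-1|$. If $l(\xi)$ is the length of $S\triangle E$ on the ray of direction $\xi$, then $\int_{\mathbb S^{n-1}}l^2\le C\mc A$. The one-dimensional inequality $\sup|\varphi|^2\le C\|\varphi\|_{L^2}\|\varphi\|_{H^1}$ on each ray gives
\begin{equation}\label{e:trace}
\int_{S\triangle E}|\varphi|\le C\sqrt{\mc A}\,\|\varphi\|_{L^2(B)}^{1/2}\|\varphi\|_{H^1(B)}^{1/2}.
\end{equation}
Taking $\varphi=1$, we see that it suffices to prove $\mc A\le C\mc V$.

Let $Y:=V-W_1$ and $g:=\dive V-\chi_S$. Then $\dive Y=\chi_S-\chi_E+g$ and
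\[
(\chi_S-\chi_E)Y=(Ay-W_1)\chi_S+(Ay-V)\chi_E .
\]
By \eqref{e:Nt}, $\nabla Q\cdot(Ay-W_1)\ge c(Q-1)_+$ in $E_2$. Moreover,
\[
\int_E\nabla Q\cdot(Ay-V)=\int_{E\setminus S}(1-Q)(1-g)\ge\frac12\int_{E\setminus S}(1-Q)-\frac12\mc V .
\]
Apply \eqref{e:rellich} with $\Xi\in C^\infty_c(B)$ equal to $\nabla Q$ in $E_2$. We obtain
\begin{equation}\label{e:A}
\mc A\le C\|Y\|^2_{L^2(B)}+C\mc V .
\end{equation}

If the claim fails, there is a sequence with $\e_1\to0$ and $\mc V_j/\mc A_j\to0$. The measures $\nu_j:=(\chi_{S_j}-\chi_E)/\sqrt{\mc A_j}$ have zero mass. By \eqref{e:trace} they are bounded in $L^1$ and precompact in the dual of $H^1(B)$. So they subconverge in that space to a measure $\nu$ on $\partial E$ of zero mass.

The field $Y_j/\sqrt{\mc A_j}+\nabla N[\nu_j]$ has Dirichlet integral $\mc V_j/\mc A_j$. Hence $Y_j/\sqrt{\mc A_j}\to-\nabla N[\nu]$ in $L^2(B)$. Since $Y_j=0$ on $S_j\cap E$, the function $N[\nu]\in D^{1,2}$ is constant in $E$. It is therefore a multiple of the capacitary potential of $E$, and it vanishes because $\nu$ has zero mass. This contradicts \eqref{e:A}.
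\end{proof}

\section{An approximating problem with two paraboloids}\label{s:approx}

Let $d=k=n+1$ and $x=(y,z)$. We write vector fields as $Y=(Y',Y_d)$, and set $\ell:=(Ay,-b)$ and $\mc DY:=(\dive Y,\curl Y)$. The symbol $\|\cdot\|$ is the $L^2$ norm on a slice $\R^n\times\{z\}$. If $Y\in H^1_{loc}$ has slices with locally uniformly bounded supports, integration by parts in $y$ gives
\begin{equation}\label{e:S}
\|\nabla Y\|^2=\|\mc DY\|^2+2\mc S_Y'(z),\qquad \mc S_Y(z):=-\int_{\R^n}Y_d\,\dive_yY'\,dy .
\end{equation}
Here $\mc S_Y$ is understood as a pairing of $H^{1/2}$ traces, and it is locally absolutely continuous.

The parameter $s$ below is always large. \emph{Constants never depend on $s$, $R$ or $T$.}

\subsection{The boundary datum}
We use the paraboloid solution of the obstacle problem (see \cite{ESW,EFW}) in explicit form. Let $K^\pm:=\{Q(y)\le\pm z-s\}$ and
\[
N^+(x):=\frac14\int_0^\infty m(\la)\Big(z-s+\frac\la4-Q_\la(y)\Big)_+d\la .
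\]
Outside $K^+$ let $\la(x)>0$ be the zero of the bracket, and on $K^+$ let $\la(x)=0$. The $\la$-derivative of the bracket is $\frac14(1+|\nabla Q_\la|^2)$, and $m\Delta Q_\la=-4m'$. It follows that $-\Delta N^+=\chi_{K^+}$, and that $|\nabla\la|=4(1+|\nabla Q_\la|^2)^{-1/2}$ outside $K^+$. The field $X^+:=-\nabla N^+=(V^+,-\phi^+)$ is given by
\begin{equation}\label{e:Xplus}
V_i^+=\frac{y_i}2\int_{\la(x)}^\infty\frac{m(\la)}{a_i^2+\la}\,d\la,\qquad \phi^+=\frac14\int_{\la(x)}^\infty m(\la)\,d\la .
\end{equation}
It satisfies $\mc DX^+=(\chi_{K^+},0)$ and $|\nabla X^+|\le C(1+\la)^{-n/2}$. In $K^+$ we have $X^+=\ell$ and
\begin{equation}\label{e:s1}
N^+=b(z-s_1)-\tfrac12Ay\cdot y,\qquad s_1:=s-\frac1{16b}\int_0^\infty\la\, m(\la)\,d\la .
\end{equation}

Let $X^-(y,z):=X^+(y,-z)=(V^-,-\phi^-)$. The definition of $\la(x)$ gives
\begin{equation}\label{e:lambda}
\la\ge4(s-z),\qquad |y|^2\le C(1+\la)(z_++\la).
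\end{equation}
By \eqref{e:Xplus} and the interior estimates for harmonic functions, for $z\ge0$ and $j\le2$,
\begin{equation}\label{e:far}
|\nabla^jX^-|\le C(|x|+s)^{-\sigma-j},\quad\text{and the same holds for $X^+$ where }|y|\ge\tfrac14(z+s).
\end{equation}

Define $Z_0:=-(1-\la)_+X^-$ for $z\ge0$, extend it evenly in $z$, and set
\[
U_0:=\ell-X^+-X^--Z_0 .
\]
The map $U_0$ is even, uniformly Lipschitz, and zero on $K^\pm$. For $z\ge0$ its last component is $-(b-\phi^+)+\min\{\la,1\}\phi^-\le-\frac12(b-\phi^+)$. Thus $\{U_0=0\}=K^+\cup K^-$. On the support of $Z_0$ in $\{z>0\}$ we have $|y|^2\le Cz$ and $|\nabla\la|\le C/(1+|y|)$. Hence $\int|\nabla Z_0|^2\le C\int_1^\infty z^{-\sigma}dz\le C$.

\subsection{The minimizers}
Let $U=(U',-\psi)$ minimize $J_1$ in $B_R$ with datum $U_0$, and extend it by $U_0$. Reflecting the half with smaller energy, we may choose $U$ even in $z$.

Each component of $U$ is a quasi-minimum of $\int(1+|\nabla u|^2)$ with a Lipschitz datum. It therefore satisfies scale invariant Caccioppoli and H\"older estimates up to $\partial B_R$; see \cite[Chapters 6 and 7]{G}. By the maximum principle, $\psi\ge0$.

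Let $K_z$ and $\Omega_z$ be the slices of $K$ and $\Omega_U$, and put
\[
X:=\ell-U=(V,-\phi),\qquad Z:=X-X^+-X^- .
\]
In $\{z>0\}$ we define $\chi:=\chi_K-\chi_{K^+}$ and the excess
\begin{equation}\label{e:q}
q:=\mc DZ-(\chi,0)=\mc DX-(\chi_K,0)-\mc DX^-,\qquad e(z):=\|q\|^2,\qquad \mc E:=\int_0^\infty e\,dz<\infty .
\end{equation}

\begin{lemma}\label{l:energy}
We have $\ \mc E-2\mc S_Z(0)\le C+2\int_{z>0}\chi\dive X^-$.
\end{lemma}

\begin{proof}
Let $h:=\dive X^-$. The map $\varphi:=U_0-U=Z-Z_0$ is even and has compact support. By \eqref{e:divcurl} and symmetry,
\[
\int\nabla\varphi:\nabla X^-=\int\nabla\varphi:\nabla X^+=\int_{K^+}\dive\varphi=\int_{K^+}(\dive Z+h).
\]
So the inequality $J_1(U,B_R)\le J_1(U_0,B_R)$ becomes
\[
\int_{z>0}|\nabla Z|^2+2\chi_{K^+}(\dive Z+h)-\chi\le\int_{z>0}|\nabla Z_0|^2\le C .
\]
Almost everywhere in $K$ we have $\dive Z=1-\chi_{K^+}-h$, and therefore
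\[
(\dive Z)^2+2\chi_{K^+}(\dive Z+h)-\chi=(\dive Z-\chi)^2-2h\chi .
\]
We conclude by \eqref{e:S}, since $\mc S_Z(z)=\mc S_{Z_0}(z)\to0$ as $z\to\infty$.
\end{proof}

\begin{definition}
A number $T\ge s$ is \emph{admissible} for $U$ if $\mc E\le T^{n/2}$ and $K\subset\{Q(y)\le4(|z|+T)\}$.
\end{definition}

The admissible numbers form a closed half-line. We fix one of them and write
\[
\zeta:=|z|+T,\qquad \tau:=(T/\zeta)^{n/4},\qquad \beta:=(|z|+\sqrt T)^{-\sigma},\qquad \mc T_j:=\{|y|\le jM\sqrt\zeta\}.
\]
Here $M=M(A)$ is chosen so that $\mc T_1$ contains $K$, $K^\pm$ and the support of $Z_0$. We also fix a smooth function $\eta$ of $|y|/\zeta$, with values in $[0,1]$, equal to $1$ for $|y|\le\zeta/4$ and to $0$ for $|y|\ge\zeta/2$. Since $T$ is large, $\eta=1$ on $\mc T_2$.

\begin{lemma}\label{l:point}
Let $\varrho:=(|x|+T)^{1/2}$. Then $|V|+\varrho|\phi|\le C\varrho(1+|y|/\varrho)^{2-n}$. The components of $X^\pm$ and $Z$ satisfy the same bound.
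\end{lemma}

\begin{proof}
By \eqref{e:lambda}, $1+\la\ge c(1+|y|/\varrho)^2$. So the bound holds for $X^\pm$ by \eqref{e:Xplus}, and hence for $X$ outside $B_R$. It also holds on $K$, where $X=\ell$. For $\alpha\in\{0,1\}$, the superharmonic function $N[\zeta^{\alpha/2-1}\chi_{\mc T_1}]$ is comparable to
\[
\int_\R\bar\zeta^{\,\sigma+\alpha/2}\Big(|y|+|z-\bar z|+\bar\zeta^{1/2}\Big)^{1-n}d\bar z\simeq\varrho^\alpha(1+|y|/\varrho)^{2-n},\qquad\bar\zeta:=|\bar z|+T .
\]
We apply the maximum principle in $B_R\setminus K$.
\end{proof}

Define the continuous function $r(z)\in[0,C\zeta]$ by $\max|V(\cdot,z)|=\max|W_{r(z)}|$.

\begin{lemma}\label{l:blow}
For every $\e>0$ there is $\zeta_\e$, independent of $s,R,T$, such that if $z\ge0$, $\zeta\ge\zeta_\e$ and $|\bar z-z|\le\sqrt\zeta$, then
\[
\sup|V(\cdot,\bar z)-W_{r(z)}|\le\e\sqrt\zeta,\qquad E_{r(z)-\e\zeta}\subset K_{\bar z}\subset E_{r(z)+\e\zeta}.
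\]
\end{lemma}

\begin{proof}
Take any sequence of minimizers and of points $z_j\ge0$ with $\zeta_j\to\infty$. Rescale the maps and the variables by $\sqrt{\zeta_j}$ around $(0,z_j)$. By Lemma \ref{l:point}, along a subsequence, $(V_j,\phi_j)\to(V_\infty,0)$ locally uniformly and weakly in $H^1_{loc}$. The same lemma gives
\begin{equation}\label{e:dom}
|V_j|\le C(1+|y|)^{(3-n)/2}\quad\text{on bounded intervals of }z.
\end{equation}
We may also assume that $\chi_{K_j}$ converges weakly-$*$ to some $\vartheta$, which vanishes outside $S:=\{V_\infty=Ay\}$.

Since $\mc E\le\zeta_j^{n/2}=o(\zeta_j^{d/2})$, \eqref{e:q} and \eqref{e:far} show that $\mc DX_j-(\chi_{K_j},0)\to0$ locally in $L^2$ on the rescaled upper half-space. On the lower one, the same holds with $-\phi_j$ in place of $\phi_j$. Hence
\[
\partial_zV_\infty=0,\qquad\curl_yV_\infty=0,\qquad\dive_yV_\infty=\vartheta .
\]
As $\dive_yV_\infty=1$ a.e.\ in $S$, we get $\vartheta=\chi_S$. By \eqref{e:dom}, \eqref{e:deficit} and Theorem \ref{t:SV}, $V_\infty=W_t$, where $t=\lim r(z_j)/\zeta_j\ge0$. This gives the first estimate and the outer inclusion.

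For the inner inclusion, let $B$ be a ball compactly contained in the interior of $E_t\times\R$. Then $U_j\to0$ uniformly in $B$. If $B$ lies in the rescaled $B_R$, we apply \eqref{e:nd}. Otherwise, along a subsequence, $U_j$ coincides with the rescaled $U_0$ in a fixed half-space $\{z\ge C\}$. Then \eqref{e:Xplus} gives $t=\lim(z_j-s)_+/\zeta_j$. So $B$ eventually lies in the rescaled $K^+$, where $U_0=0$, and \eqref{e:nd} applies again.
\end{proof}

Since $\zeta\ge s$, for any fixed $\e$ the lemma applies to all $z\ge0$ once $s$ is large.

\section{Asymptotics along the axis}\label{s:axis}

\subsection{The size of the slices}
We now replace $r$ by a quantity whose derivative is controlled by the excess. By \eqref{e:Nt}, the capacitary potential of $E$ is $b^{-1}\partial_tN_t|_{t=1}$. So its Dirichlet integral is $\kappa:=(\sigma+1)/b$, and it continues harmonically across $\partial E$.

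We can thus fix $\e_0\in(0,1/4)$ and $\Gamma_1\in C^\infty(\R^n)$, harmonic outside $E_{1-2\e_0}$, such that $\kappa\Gamma_1$ is the capacitary potential outside $E$. Let $\Gamma_t:=t^{-\sigma}\Gamma_1(y/\sqrt t)$ and $\mu_t:=-\Delta\Gamma_t$. Then
\begin{equation}\label{e:Gamma}
\int\mu_t=1,\qquad\int_{\R^n\setminus E_t}|\nabla\Gamma_t|^2=\frac1{\kappa t^\sigma},\qquad|\nabla\Gamma_t|\le C(\sqrt t+|y|)^{1-n}.
\end{equation}
Define
\[
\Phi(z,t):=\int_{\R^n}\Big(-V(y,z)\cdot\nabla\Gamma_t+\tfrac12(Ay\cdot y)\,\mu_t\Big)dy,\qquad G_\delta:=\{z\ge0:r(z)>\delta\zeta\}.
\]
We also set $F:=\partial_zZ'-\nabla_yZ_d$ and $\gamma(z):=\|\curl_yZ'\|$, so that $\|F\|^2+\gamma^2\le e$.

\begin{lemma}\label{l:w}
Let $\delta\in(0,1/2]$ and $s\ge s(\delta)$. For $z\in G_\delta$ there is a unique $w=w(z)$ with $|w/r-1|\le\e_0$ and $\Phi(z,w)=bw$. Moreover $w\in H^1_{loc}(G_\delta)$, and $w/r\to1$ as $\zeta\to\infty$, uniformly in $s,R,T$. With $u:=-b^{-1}\int\partial_zV\cdot\nabla\Gamma_w\,dy$ and constants depending on $\delta$, for a.e.\ $z\in G_\delta$,
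\begin{gather}
-\frac1b\int_{\Omega_z}F\cdot\nabla\Gamma_w=u-1+O(\beta),\qquad|u-w'|\le C|w'|\zeta^{-n/4}\gamma,\label{e:u}\\
|w'-1|\le C\big(\zeta^{-\sigma/2}\sqrt e+\beta\big).\label{e:ode}
\end{gather}
Finally, for fixed $U$, all large $z$ belong to $G_\delta$, and $w=z-s_1+O(z^{1-\sigma})$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Let $|t/r-1|\le\e_0$. By Lemma \ref{l:blow}, $\mu_t$ is supported in $K_z\cap E_r$. If $V$ is replaced by $W_r$, then $\Phi$ becomes the constant $br$, by \eqref{e:Nt}. Lemma \ref{l:blow}, \eqref{e:dom} and dominated convergence therefore give $\Phi=br+o(\zeta)$ and $\partial_t\Phi=o(1)$ as $\zeta\to\infty$. This proves the first assertions, and differentiating $\Phi(z,w)=bw$ gives
\begin{equation}\label{e:implicit}
(b-\partial_t\Phi)\,w'=bu .
\end{equation}

The field $\partial_zV+\nabla_y\phi$ vanishes a.e.\ in $K$, and $\int\nabla_y\phi\cdot\nabla\Gamma_w=\int\phi\,\mu_w=b$. By \eqref{e:far}, this field differs from $F$ by $O(|x|^{-n/2})$. Since $\int|x|^{-n/2}|\nabla\Gamma_w|\,dy\le C\beta$, the first formula in \eqref{e:u} follows.

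The integral of the second term in $\Phi$ is linear in $t$, and $V=Ay$ on the support of $\mu_t$. Hence
\[
\partial_t\Phi=-\int V\cdot j_t,\qquad j_t:=\partial_t\nabla\Gamma_t-\frac{y}{2t}\mu_t .
\]
By scaling, $\dive j_t=0$ and $\|j_t\|_{L^{2n/(n+2)}}=Ct^{-n/4}$. The fields $V^\pm$ are $y$-gradients of functions vanishing at infinity, so they do not contribute. Neither does the gradient part of $Z'$. The Sobolev inequality for the divergence-free part of $Z'$ gives $|\partial_t\Phi|\le C\zeta^{-n/4}\gamma$. With \eqref{e:implicit}, this proves the second formula in \eqref{e:u}.

Next, \eqref{e:implicit} gives $|w'-1|\le2|u-1|+C|\partial_t\Phi|$. Since $\|\nabla\Gamma_w\|\le C\zeta^{-\sigma/2}$, we obtain \eqref{e:ode}.

For $z>R$ we have $V=V^++O(|x|^{-\sigma})$. Thus $r/z\to1$, and \eqref{e:s1} yields $\Phi=b(z-s_1)+O(z^{1-\sigma})$.
\end{proof}

Integrating \eqref{e:ode}, we find that whenever $(z_1,z_2)\subset G_\delta$, with $z_2\le\infty$,
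\begin{equation}\label{e:drift}
\int_{z_1}^{z_2}|w'-1|\le C(1+\sqrt{\mc E})(z_1+T)^{1-n/4}.
\end{equation}
In particular, $|w-z+s_1|\le C\zeta\tau$ on the unbounded component of $G_{1/2}$. If $L=L(A)$ is large, this gives $r\ge\frac23\zeta$ at the points $z\ge LT$ of that component. So the component cannot end at such a point. Together with Lemma \ref{l:blow}, this shows that
\begin{equation}\label{e:tail}
z\in G_{1/2},\qquad|w-z+s_1|\le C\zeta\tau,\qquad E_{2z/3}\subset K_z\subset E_{3z/2}\qquad\text{for all }z\ge LT .
\end{equation}

\subsection{A Hardy-type estimate}
The two paraboloids interact at long range: $\dive X^-$ is not integrable on $K^+$. To bound the right-hand side in Lemma \ref{l:energy} uniformly in $R$, we need the following estimate.

\begin{proposition}\label{p:hardy}
Let $\mc H:=\int_{z>0}|Z|^2\zeta^{-2}dx$. Then
\[
\mc H+\sup_{z}\int_{|y|\ge\zeta/4}|Z|^2dy\le CT^{n/2},\qquad\mc E-2\mc S_Z(0)\le CT^\sigma .
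\]
\end{proposition}

\begin{proof}
Note that $\mc H<\infty$, because $Z=Z_0$ outside $B_R$.

\textbf{Step 1. Away from the axis.} Outside $\mc T_1$, the function $|Z|$ is subharmonic and has bounded support. Let $|y|\ge\zeta/4$. We test with the fundamental solution centred at $x$, multiplied by a cut-off that vanishes near $\mc T_1$ and equals $1$ outside $\mc T_2$. Since $|x-\bar x|\ge c(|y|+\bar\zeta)$ for $\bar x\in\mc T_2$, we obtain
\[
|Z(x)|\le C\int_{\mc T_2}\frac{|Z(\bar x)|\,d\bar x}{\bar\zeta\,(|y|+\bar\zeta)^{n-1}},\qquad\text{hence}\qquad
|Z(x)|^2\le C|y|^{4-\frac{3n}2}\int_{\mc T_2}\frac{|Z(\bar x)|^2\,d\bar x}{\bar\zeta\,(|y|+\bar\zeta)^2}
\]
by the Cauchy--Schwarz inequality. As $n\ge6$, we have $\int_1^\infty\rho^{3-n/2}(\rho+\bar\zeta)^{-2}d\rho\le1/\bar\zeta$. Therefore
\begin{equation}\label{e:bulk}
\int_{|y|\ge\zeta/4}|Z(y,z)|^2dy\le C\mc H\qquad\text{for every }z .
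\end{equation}

\textbf{Step 2. Smooth weights.} If $|h|+|x||\nabla h|\le C|x|^{-n/2}$ in $\{z>0\}$, then
\begin{equation}\label{e:weights}
\Big|\int_{z>0}h\chi\Big|\le C\big(T^{(n+2)/4}+\sqrt{\mc H}\big).
\end{equation}
To see this, take a cut-off $\varphi$ equal to $1$ in $\mc T_1\cap\{z\ge2T\}$, supported in $\mc T_2\cap\{z\ge T\}$, with $|\nabla\varphi|\le C\zeta^{-1/2}$. The integral of $(1-\varphi)|h\chi|$ is at most $C\int_{|y|\le C\sqrt T}|y|^{-\sigma}dy\le CT^{(n+2)/4}$. By \eqref{e:q},
\[
\Big|\int\varphi h\chi\Big|\le\int|Z||\nabla(\varphi h)|+|q||\varphi h|\le C\big(\sqrt{\mc H}+\sqrt{\mc E}\big)\Big(\int_T^\infty z^{-\sigma}dz\Big)^{1/2}.
\]

\textbf{Step 3. The Rellich identity.} Let $\omega(z)$ increase linearly from $0$ to $1$ on $[LT,2LT]$ and be constant on either side. We use \eqref{e:rellich} with $Y=Z$ and
\[
\Xi:=\omega\,\eta\,\Big(\frac{y}{3z^2},\frac1z\Big).
\]
There is no term at infinity, since $\|Z_0\|\to0$. Where $z>2LT$ and $|y|<\zeta/4$, the integrand on the left of \eqref{e:rellich} is at least
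\[
z^{-2}\Big(\tfrac16|Z'|^2+\tfrac32Z_d^2-\tfrac23|Z'||Z_d|\Big)\ge c|Z|^2\zeta^{-2}.
\]
Elsewhere it is $O(|Z|^2\zeta^{-2})$. The integral of $|Z|^2\zeta^{-2}$ over that remaining region is at most $CT^{n/2}+C\mc H/T$, by Lemma \ref{l:point} and \eqref{e:bulk}. Since $T$ is large,
\begin{equation}\label{e:H}
\mc H\le CT^{n/2}+C\sqrt{\mc E\mc H}+C\Big(\int\chi\,\Xi\cdot Z\Big)_+ .
\end{equation}

Let $P:=\ell-X^+=(P',-\psi^+)$. In $\{z>0\}$ we have
\[
\chi Z=P\chi_K+U\chi_{K^+}-\chi X^- .
\]
The last term is estimated by \eqref{e:weights} with $h=\Xi\cdot X^-$. For the first, \eqref{e:Xplus} gives $y\cdot P'\le2Q(y)\psi^+$. So $\Xi\cdot P\le0$ on $K$, by \eqref{e:tail}.

For the middle term, let $\alpha(z):=\omega(z)/z^2$ and $\Theta(y,z):=\int_{Q(y)+s}^z\alpha\ge0$ in $K^+$. The function $\Theta$ vanishes on $\partial K^+$, and $U\chi_{K^+}$ has bounded support. Integrating by parts in $z$ and then in $y$,
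\[
\int_{K^+}\alpha\,y\cdot U'=\int_{K^+}\big(2Q\,\alpha(Q+s)-n\Theta\big)\psi-\int_{K^+}\Theta\,y\cdot(\partial_zU'+\nabla_y\psi).
\]
By \eqref{e:tail}, $Q\ge2z/3$ at the points of $\Omega_U$ with $z\ge LT$. If moreover $z\ge2LT$, this gives $2Q\,\alpha(Q+s)\le3z\alpha(z)$. The part $z\le 2LT$ of the first integral on the right is at most $CT^{n/2}$. Since $\psi\ge0$ and $3\,\Xi\cdot U=\alpha\,y\cdot U'-3z\alpha\psi$, we obtain
\[
3\int_{K^+}\Xi\cdot U\le CT^{n/2}+\int_{K^+\cap\Omega_U}\Theta|y|\,|\partial_zU'+\nabla_y\psi| .
\]

By \eqref{e:q} and \eqref{e:far}, $\int_{K^+}|\partial_zU'+\nabla_y\psi|^2\le2\mc E+C$. In $K^+\cap\Omega_U$ we have $\Theta|y|\le C\rho(x)/\zeta$, where $\rho(x)\le C\sqrt z$ is the distance to $\partial K^+$. At such a point, \eqref{e:nd} and the subharmonicity of $|U|$ inside $K^+$ show that the mean of $|U|$ on $B_{\rho(x)}(x)$ is at least $c\rho(x)$. By the Hardy--Littlewood maximal theorem, and since $U=-Z-X^-$ in $K^+$,
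\[
\int_{K^+\cap\Omega_U}\Theta^2|y|^2\le C\int_{K^+}|U|^2\zeta^{-2}\le C(\mc H+1).
\]

Thus \eqref{e:H} becomes $\mc H\le CT^{n/2}+CT^{n/4}\sqrt{\mc H}$, and so $\mc H\le CT^{n/2}$. The other assertions follow from \eqref{e:bulk}, Lemma \ref{l:energy} and \eqref{e:weights}, because $(n+2)/4\le\sigma$.
\end{proof}

\section{The one-dimensional calibration}\label{s:cal}

For $z\ge0$ let $\widetilde X:=Z+\eta(X^++X^-)=(\widetilde V,-\widetilde\phi)$. This field has compactly supported slices and equals $X$ for $|y|\le\zeta/4$. Put $\mc S:=\mc S_{\widetilde X}$ and
\[
\mc V(z):=\mc V(\widetilde V(\cdot,z),K_z),\qquad\mc L(z):=\|\nabla\widetilde X\|^2-|K_z|=\mc V+\|\partial_z\widetilde V\|^2+\|\nabla\widetilde\phi\|^2 .
\]

\begin{lemma}\label{l:weighted}
For a.e.\ $z>0$,
\begin{equation}\label{e:slices}
\big|\mc S-b|K_z|\big|\le C\zeta^{n/4}\sqrt{\mc V},\qquad e\le4\mc L+C\big(1+\log(\zeta/z)\big),\qquad\gamma^2\le2\mc V+C .
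\end{equation}
Let $\theta:[0,\infty)\to[0,1]$ be Lipschitz and nonincreasing, with $\theta(0)=1$ and $\theta\le C_0(T/\zeta)^{(n+1)/2}$. Then, with $C$ depending also on $C_0$,
\begin{equation}\label{e:weighted}
\int_0^\infty\big[(1-\theta)e+\theta\mc L+2\theta'\mc S\big]dz\le CT^\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We have $\mc S-b|K_z|=\int\widetilde\phi\,(\dive_y\widetilde V-\chi_K)\,dy$. By Lemma \ref{l:point} and Proposition \ref{p:hardy}, $\|\widetilde\phi\|^2\le C\zeta^{n/2}$. So \eqref{e:deficit} gives the first inequality.

Let $\widetilde q:=\mc D\widetilde X-(\chi_K,0)$. By \eqref{e:deficit}, $\|\widetilde q\|^2\le2\mc L$. By \eqref{e:far}, $\widetilde q-q$ is $O(|x|^{-n/2})$, and it is supported in $\{|y|\le\zeta\}$. Hence $\|\widetilde q-q\|^2\le C(1+\log(\zeta/z))$, which gives the second inequality. The third follows from $\curl_yV^\pm=0$ and \eqref{e:far}.

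By \eqref{e:S}, $\mc L=\|\widetilde q\|^2+2\mc S'$. The explicit form of $U_0$ gives $\mc S=O(z^{n/2})$ as $z\to\infty$, so $\theta\mc S\to0$. The left-hand side of \eqref{e:weighted} therefore equals
\[
\int_0^\infty\big[(1-\theta)e+\theta\|\widetilde q\|^2\big]dz-2\mc S(0)\le\mc E-2\mc S(0)+C\sqrt{T\mc E}+CT,
\]
where we used $\int\theta\|\widetilde q-q\|^2\le CT$. On $\{z=0\}$ we have $\widetilde X-Z=2\eta X^-$. Moving the derivatives onto this smooth field, and using Lemma \ref{l:point},
\[
|\mc S(0)-\mc S_Z(0)|\le C\int_{|y|\le T}\sqrt T\Big(1+\frac{|y|}{\sqrt T}\Big)^{2-n}|y|^{-n/2}dy\le CT^{(n+2)/4}.
\]
Since $\sqrt{T\mc E}\le T^{(n+2)/4}\le T^\sigma$, Proposition \ref{p:hardy} gives \eqref{e:weighted}.
\end{proof}

\begin{proposition}\label{p:main}
If $s$ is large enough, then $T=s$ is admissible for every $R$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of minimizers, with $s\to\infty$, whose least admissible numbers $T$ satisfy $T>s$. We pass to subsequences freely.

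\textbf{Step 1. The excess is not $o(T^{n/2})$.} Suppose that $\mc E=o(T^{n/2})$. By the minimality of $T$, there is $(y_1,z_1)\in K$ with $z_1\ge0$ and $Q(y_1)=4(z_1+T)$. By Lemmas \ref{l:blow} and \ref{l:w}, $z_1\in G_{1/2}$ and $w(z_1)\ge3(z_1+T)$. By \eqref{e:drift}, $w(z)\ge z+2T$ as long as $[z_1,z]\subset G_{1/2}$. By continuity, this holds for all $z\ge z_1$. This contradicts $w-z\to-s_1$.

\textbf{Step 2. No slice is small.} We claim that $G_\delta=[0,\infty)$ for some $\delta>0$ that is fixed along the sequence. If not, by \eqref{e:tail} there are points $z_0\le LT$ with $r(z_0)=o(T)$. By Lemma \ref{l:blow}, $|K_z|=o(T^{n/2})$ on $[z_0,z_0+\sqrt T]$.

Take $\theta=1$ on $[0,z_0]$ and $\theta=(1-(z-z_0)/\sqrt T)_+^2$ afterwards. On $[z_0,z_0+\sqrt T]$, \eqref{e:slices} gives
\[
2|\theta'\mc S|\le2b|\theta'||K_z|+\tfrac12\theta\mc V+CT^{n/2-1}.
\]
So \eqref{e:weighted} yields $\int(1-\theta)e+\frac12\theta\mc L=o(T^{n/2})$. By \eqref{e:slices}, $\mc E=o(T^{n/2})$, against Step 1.

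From now on the constants may depend on $\delta$. The function $w$ is defined on $[0,\infty)$ and is comparable to $\zeta$.

\textbf{Step 3. The shape of the slices.} Let $\epsilon(z):=\zeta^{-n/4}\sqrt{\mc V}+\zeta^{-1}$, and define $v(z)$ by $|K_z|=|E_v|$. By Lemma \ref{l:blow} we may apply Lemma \ref{l:stab}, which gives $|K_z\triangle E_v|\le C\zeta^{n/2}\epsilon$. The definition of $w$ and \eqref{e:Nt} give
\[
b(w-v)=\int\Gamma_w\,(\dive_y\widetilde V-\chi_{E_v})-\int(V-\widetilde V)\cdot\nabla\Gamma_w .
\]
Here $|\Gamma_w|\le C\zeta^{-\sigma}$ and $\|\Gamma_w\|\le C\zeta^{1-n/4}$, and the last integral is bounded by \eqref{e:far}. Hence $|w-v|\le C\zeta\epsilon$, and so $|K_z\triangle E_w|\le C\zeta^{n/2}\epsilon$. By \eqref{e:Gamma} and \eqref{e:slices},
\begin{equation}\label{e:shape}
\int_{\Omega_z}|\nabla\Gamma_w|^2\le\frac{1+C\epsilon}{\kappa w^\sigma},\qquad|\mc S-bw^{\sigma+1}|\le C\zeta^{\sigma+1}\epsilon .
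\end{equation}

\textbf{Step 4. Reduction to one dimension.} Set
\[
\theta:=(T/\zeta)^{(n+1)/2}\le\tau^2,\qquad w_0:=(z-s_1)_+,\qquad p:=w_0/w .
\]
By \eqref{e:tail} and Step 2, $|p-1|\le C\tau$ on $[0,\infty)$. For a field $Y$ on a slice and $a\in\R$, we expand $\int_{\Omega_z}|Y-ab\kappa w^\sigma\nabla\Gamma_w|^2\ge0$ and use \eqref{e:shape}. This gives
\[
\|Y\|^2\ge b^2\kappa w^\sigma\Big(\frac{2a}b\int_{\Omega_z}Y\cdot\nabla\Gamma_w-a^2(1+C\epsilon)\Big).
\]
We apply this to the three pairs
\[
(Y,a)=(-\partial_z\widetilde V,\,p),\qquad(\nabla_y\widetilde\phi,\,1),\qquad(-F,\,p-1).
\]
By \eqref{e:far} and \eqref{e:u}, the corresponding values of $b^{-1}\int_{\Omega_z}Y\cdot\nabla\Gamma_w$ are $u+O(\beta)$, $1$ and $u-1+O(\beta)$. We add the three inequalities with weights $\theta$, $\theta$ and $1-\theta$. Using \eqref{e:shape}, $b\kappa=\sigma+1$ and $|\theta'|\le C\theta/\zeta$, we get
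\begin{equation}\label{e:lower}
(1-\theta)e+\theta\mc L+2\theta'\mc S\ge b^2\kappa\,\mc I+(1-\theta)\gamma^2+\theta\mc V-C\zeta^\sigma\big(\tau^2\epsilon+\tau\beta+\tau|u-w'|\big),
\end{equation}
where
\[
\mc I:=w^\sigma\big[2w'(p-1+\theta)+1-p^2\big]+\frac{2}{\sigma+1}\theta'w^{\sigma+1}.
\]

By Young's inequality, \eqref{e:u} and \eqref{e:ode}, the three errors satisfy
\begin{align*}
C\zeta^\sigma\tau^2\epsilon&\le\tfrac12\theta\mc V+C\zeta^{\sigma-1}(T/\zeta)^{\sigma+1/2},\\
C\zeta^\sigma\tau\beta&\le CT^{\sigma/2}\tau,\\
C\zeta^\sigma\tau|u-w'|&\le\tfrac14\gamma^2+C\zeta^{\sigma-1}\tau^2w'^2\le\tfrac14\gamma^2+C\zeta^{\sigma-1}\tau^2+Ce/T .
\end{align*}
By \eqref{e:slices}, $\frac14\gamma^2\le(1-\theta)\gamma^2+\frac12\theta\mc V+C\theta$. So the terms containing $\mc V$ and $\gamma$ are absorbed in \eqref{e:lower}. Each of the other terms has integral at most $CT^\sigma$, because $\sigma\ge2$ and $\mc E\le T^{\sigma+1}$. Therefore \eqref{e:weighted} gives
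\begin{equation}\label{e:I}
\limsup_{l\to\infty}\int_0^l\mc I\,dz\le CT^\sigma .
\end{equation}

\textbf{Step 5. Conclusion.} Let
\[
\Sigma:=\frac2\sigma w^\sigma w_0-\frac{2(1-\theta)}{\sigma+1}w^{\sigma+1}-\frac2{\sigma(\sigma+1)}w_0^{\sigma+1}.
\]
Then $\Sigma(0)=0$. By the last assertion of Lemma \ref{l:w},
\[
\Sigma=O\big(z^{\sigma-1}(w-w_0)^2+\theta z^{\sigma+1}\big)\to0\qquad\text{as }z\to\infty .
\]
A direct computation gives
\[
\mc I-\Sigma'=\begin{cases}w^\sigma&\text{if }z<s_1,\\[2pt]\big(1-\frac2\sigma\big)w^\sigma+\frac2\sigma w_0^\sigma-w^{\sigma-2}w_0^2&\text{if }z>s_1 .\end{cases}
\]
The second expression is nonnegative by Young's inequality, since $\sigma\ge2$, that is, $n\ge6$. Hence \eqref{e:I} implies
\[
cs_1T^\sigma\le\int_0^{s_1}w^\sigma dz\le CT^\sigma .
\]
This is impossible, because $s_1\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:main}}]
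After dividing by $\sqrt\Lambda$ and rotating the domain and the target, we may assume that $\Lambda=1$ and that the linear map is $x\mapsto(Ay,0)$, with $A$ diagonal as above. A global minimizer remains one if we add variables on which it does not depend, by Fubini's theorem. The same is true if we add zero components, since projecting a competitor does not increase its energy. So we may take $d=k=n+1$.

Fix $s$ as in Proposition \ref{p:main}, and let $T=s$. By Lemma \ref{l:point}, the minimizers in $B_R$ satisfy $|U-\ell|\le C(|x|+s)^{1/2}$. As $R\to\infty$ they subconverge to an even global minimizer with the same bound. This limit is Lipschitz by the interior estimate.

By \eqref{e:tail} and Lemma \ref{l:w}, $r(z)/z\to1$ as $z\to\infty$, uniformly in $R$. So Lemma \ref{l:blow} gives, for every $\e>0$ and all large $z$, independently of $R$,
\[
E_{(1-\e)z}\subset K_z,\qquad\sup_y\big|V(y,z)-\sqrt z\,W_1(y/\sqrt z)\big|\le\e\sqrt z .
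\]
Both properties pass to the limit. The first is the inner inclusion in \eqref{e:double}. The second, used with a smaller $\e$, gives the outer one, because $|Ay-W_1|$ is bounded away from zero outside $E_{1+\e}$.

By \eqref{e:double}, the convex hull of $\{U=0\}$ is the whole space, while $U\not\equiv0$. Hence $\{U=0\}$ is not convex.
\end{proof}

\end{document}
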